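\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Unitary canonical quantization of non-Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which complete flows on $\R^{2n}$ are classical limits of ordinary closed quantum systems, with the canonical commutation relations on $L^2(\R^n)$ and a time-independent self-adjoint Hamiltonian. The limit is taken in operator norm on finite time intervals. Two conditions are necessary and sufficient. The flow must preserve volume, and every compact domain without equilibria must be touched by a trajectory that never enters its interior. No action principle is needed. An analytic example shows that the second condition does not follow from the first. Every complete system, including dissipative and time-dependent ones, satisfies both conditions after a single degree of freedom is added. We apply the criterion to the general quadratic theory, and show that a charge in an arbitrary smooth distribution of magnetic monopoles has such a quantization without additional variables.
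\end{abstract}

\section{Introduction}

Friction, radiation reaction and the fields of magnetic charges lead to equations of motion that are not of Euler--Lagrange form, and an integrating multiplier need not exist \cite{Douglas}. Gitman and Kupriyanov \cite{GK} constructed a first-order action for such equations and quantized it as a theory with time-dependent constraints. In their quantum theory the commutators depend on time unless the original equations are Hamiltonian. The evolution of observables is in general not unitary, and for nonlinear equations operator ordering is left aside.

Other approaches also give up part of ordinary quantum mechanics. The constructions of Bateman \cite{Bateman} and Koopman \cite{Koopman} double the phase space. Open systems replace the unitary group by a Lindblad evolution; recent results cover planar polynomial equations \cite{Chia,Li} and nonholonomic examples \cite{SG}. Smooth monopole distributions are treated by nonassociative algebras \cite{Jackiw,Szabo} or again by doubling \cite{KS}. The arguments of Feynman \cite{Dyson} and of Hojman and Shepley \cite{HS} suggest that some such sacrifice is unavoidable. Those arguments, however, concern the instantaneous Heisenberg equations.

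Here we require the correspondence principle over finite time intervals, uniformly in the quantum state. We find exactly when it can hold with fixed canonical commutators and a time-independent Hamiltonian. To our knowledge no such criterion was known. It is stated in section 2, where necessity is proved. Sufficiency is proved in three steps: a classical deformation argument (section 3), a construction of matrix Hamiltonians (section 4), and their transfer to $L^2(\R^n)$ (section 5). We then treat the general quadratic theory (section 6), arbitrary dissipative systems (section 7) and monopole distributions (section 8).

The one deep result that we use is Lin's uniqueness theorem \cite{Lin}. Several ideas have earlier sources. Periodic pseudo-orbits were used by Lax \cite{Lax}, and for matrix approximations by Pimsner \cite{Pimsner}. Matrix approximations of flows were studied by Kishimoto and Robinson \cite{KR}. A correspondence principle without a rate is used for quantum maps in \cite{MO}. Treating time as a coordinate follows Howland \cite{Howland}. Our second condition is a dynamical counterpart of the criterion of Dadarlat--Pennig and Gabe for connective $C^*$-algebras \cite{DP,Gabe}. Its mechanism, a ladder of energy levels that cannot end, resembles that of Nielsen and Ninomiya \cite{NN}.

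\section{Correspondence principle for non-Lagrangian systems}

Consider on $M=\R^{2n}$ the equations
\begin{equation}\label{eom}
\dot x=f(x),\qquad x=(q,p),
\end{equation}
where $f$ is smooth and all solutions exist for all times. Let $\varphi_t$ be the flow, and write $a_t=a\circ\varphi_t$ for a function $a$. The norm of a function is its supremum norm.

Let $\hat q,\hat p$ be the canonical operators on $L^2(\R^n)$ and $|x\rangle$ their coherent states. We quantize observables by
\[
Q_\hbar(a)=(2\pi\hbar)^{-n}\int a(x)\,|x\rangle\langle x|\,dx .
\]
The following facts are standard \cite{Landsman}. The map $Q_\hbar$ is unital and completely positive. For $a,b\in C_0(M)$ the operator $Q_\hbar(a)$ is compact and norm continuous in $\hbar>0$, and
\[
\|Q_\hbar(a)Q_\hbar(b)-Q_\hbar(ab)\|\to0,\qquad \|Q_\hbar(a)\|\to\|a\|\qquad(\hbar\to0).
\]
For $a\in C_c^\infty$, Weyl ordering differs from $Q_\hbar$ by $O(\hbar)$, so either can be used below.

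A \emph{unitary quantization} of (\ref{eom}) is a family of self-adjoint operators $H_\hbar$ on $L^2(\R^n)$ such that
\begin{equation}\label{corr}
\lim_{\hbar\to0}\ \sup_{|t|\le T}\big\|e^{itH_\hbar/\hbar}Q_\hbar(a)e^{-itH_\hbar/\hbar}-Q_\hbar(a_t)\big\|=0
\end{equation}
for all $a\in C_0(M)$ and $T>0$. In particular, every wave packet then follows its classical trajectory.

\begin{theorem}
Equations (\ref{eom}) have a unitary quantization if and only if both of the following hold.
\begin{itemize}
\item[\rm(L)] $\operatorname{div}f=0$.
\item[\rm(G)] Every compact set $C\subset M$ that has nonempty interior and contains no equilibrium is met by a trajectory that never enters the interior of $C$.
\end{itemize}
In that case $H_\hbar$ can be chosen positive, with discrete spectrum.
\end{theorem}

We call (L) the Liouville condition and (G) the grazing condition. The latter is often easy to check.

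\begin{lemma}\label{integral}
If (\ref{eom}) has a continuous first integral whose local maxima are all equilibria, then {\rm(G)} holds.
\end{lemma}

\begin{proof}
Take a trajectory through a point where the integral attains its maximum over $C$. If it entered the interior of $C$, there would be a local maximum in $C$.
\end{proof}

\paragraph{Necessity of (L).} For real $a\in C_c(M)$, the trace norm of $Q_\hbar(a)$ is $O(\hbar^{-n})$, and
\[
(2\pi\hbar)^n\Tr Q_\hbar(a)^2=(2\pi\hbar)^{-n}\iint a(x)a(y)e^{-|x-y|^2/2\hbar}dx\,dy\to\int a^2 .
\]
Apply $|\Tr(A^2-B^2)|\le\|A-B\|(\|A\|_1+\|B\|_1)$ to the two operators in (\ref{corr}). This gives $\int a_t^2=\int a^2$, so $\varphi_t$ preserves volume.

\paragraph{Necessity of (G).} Fix a probability density $J$ on $\R$ whose Fourier transform is supported in $(-1,1)$. For a self-adjoint $K$, a bounded $A$ and $b\in C_0(M)$, put
\[
A^\Lambda=\int J(t)e^{itK/\Lambda}Ae^{-itK/\Lambda}dt,\qquad b^\Lambda=\int J(t)\,b_{t/\Lambda}\,dt .
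\]
Then $b^\Lambda\to b$ uniformly as $\Lambda\to\infty$. The operator $A^\Lambda$ is block tridiagonal with respect to the spectral projections $E_j$ of $K$ for the intervals $[j\Lambda,(j+1)\Lambda)$. Hence $\|A^\Lambda\|\le3\sup_j\|AE_j\|$. So if $\|A^\Lambda\|>3/4$, there are $E\in\R$ and a unit vector $v$ with
\begin{equation}\label{loc}
\|(K-E)v\|\le\Lambda,\qquad \|Av\|>1/4 .
\end{equation}

Suppose that (\ref{corr}) holds and that $C$ violates (G). Then $W=\bigcup_t\varphi_t(\operatorname{int}C)$ is an open invariant set containing $C$, and every trajectory in $W$ meets $C$. Since $f\neq0$ on $C$, we can choose finitely many $h_j\in C_c^\infty(W)$, with $0\le h_j\le1$, such that the sets $\{h_j=1\}$ cover $C$ and near each support there is a smooth real function $\vartheta_j$ with $f\cdot\nabla\vartheta_j=1$. Take $a\in C_c(W)$, with $0\le a\le1$, equal to $1$ on all these supports. Fix $\Lambda$ so that $\|b^\Lambda-b\|<1/4$ for $b=a$ and for all $b=h_j$. Put
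\[
\kappa=\tfrac14\big(\Lambda+1+\max_j\|f\cdot\nabla h_j\|\big)^{-1}.
\]

Let $K=H_\hbar/\hbar$. By (\ref{corr}) and dominated convergence,
\begin{equation}\label{smooth}
\|Q_\hbar(b)^{\Lambda'}-Q_\hbar(b^{\Lambda'})\|\to0\qquad(b\in C_0(M),\ \Lambda'>0).
\end{equation}
Thus (\ref{loc}) applies to $A=Q_\hbar(a)$ for small $\hbar$, and the continuous function $E\mapsto\|Q_\hbar(a)(K-E+i)^{-1}\|$ exceeds $\kappa$ somewhere. It tends to zero as $E\to\infty$, because $Q_\hbar(a)$ is compact. After adding a constant to each $H_\hbar$ we may therefore assume
\begin{equation}\label{half}
\|Q_\hbar(a)(K+i)^{-1}\|=\kappa/2 .
\end{equation}

Form the Hilbert space ultraproduct along a sequence $\hbar\to0$. Let $\mathcal H$ be the closure of the set of vectors represented by sequences whose $K$-spectral supports lie in a common bounded interval. The operators $e^{itK}$ induce a strongly continuous group on $\mathcal H$. Its generator $K_\infty$ has the resolvent induced by $(K+i)^{-1}$. By (\ref{smooth}), the operators $Q_\hbar(b)$ preserve $\mathcal H$. They define a representation $\pi$ of $C_0(M)$ there, and
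\[
e^{itK_\infty}\pi(b)e^{-itK_\infty}=\pi(b_t),\qquad \|\pi(a)(K_\infty+i)^{-1}\|\le\kappa/2 .
\]
Moreover $\pi(a)\ne0$, since restricting (\ref{half}) to $|K|\le\lambda$ lowers the norm by at most $1/\lambda$.

The support of $\pi$ is invariant and meets $W$, so it meets $C$. Hence $\|\pi(h_j)\|=1$ for some $j$, and (\ref{loc}) provides $E$ and $v$ for $A=\pi(h_j)$ and $K_\infty$. Put $b=e^{-iE\vartheta_j}h_j$ and $v'=\pi(b)v$. From $i[K_\infty,\pi(b)]=\pi(f\cdot\nabla b)$ we obtain
\[
K_\infty v'=\pi(b)(K_\infty-E)v-i\pi\big(e^{-iE\vartheta_j}f\cdot\nabla h_j\big)v .
\]
So $\|(K_\infty+i)v'\|\le1/(4\kappa)$, while $\|\pi(a)v'\|=\|v'\|>1/4$. This gives $\|\pi(a)(K_\infty+i)^{-1}\|>\kappa$, a contradiction.

\paragraph{An example.} Condition (G) does not follow from (L) for any $n\ge2$. On $\mathbb C\times\mathbb C^{n-1}$ put $u=|z|^2$, $v=|\zeta|^2$, and consider
\[
\dot z=\big[i+(n-1-v)e^{-u-v}\big]z,\qquad \dot\zeta=\big[i+(u-1)e^{-u-v}\big]\zeta .
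\]
This field is analytic and complete, and it vanishes only at the origin. The two equations contribute $\pm2(n-1-v)(1-u)e^{-u-v}$ to the divergence, so (L) holds. Up to a positive factor, $u$ and $v$ obey the Lotka--Volterra equations $\dot u=u(n-1-v)$, $\dot v=v(u-1)$. Every orbit with $u,v>0$ meets the segment $u=1$, $0<v\le n-1$. The orbits on the two axes pass through $(1,0)$ and $(0,1)$. Hence every nonzero trajectory enters the interior of
\[
C=\{1/2\le u+v\le n+1\},
\]
and there is no unitary quantization. A violation of (G) always survives small perturbations of $f$, since each point of $C$ reaches $\operatorname{int}C$ within a bounded time, forward or backward.

\section{Deformation of closed pseudo-trajectories}

In this section we assume only (G). Identify $X=M\cup\{\infty\}$ with the unit sphere $S^{2n}$, with geodesic distance $d$. The flow extends continuously to $X$ and fixes $\infty$. Let $Z$ consist of $\infty$ and the equilibria, and put $g=\varphi_1$.

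Fix $0<\epsilon<1$. An \emph{$\epsilon$-link} is a pair $(x,y)\in X\times X$ with $d(gx,y)<\epsilon$. An \emph{$\epsilon$-cycle} is a finite formal sum $c=\sum_i(x_i,y_i)$ of $\epsilon$-links in which the $x_i$ and the $y_i$ form the same multiset. Its number of terms is $|c|$. A \emph{move} changes two distinct terms,
\begin{equation}\label{move}
(w,x)+(x,y)\ \longrightarrow\ (w,x')+(x',y),
\end{equation}
by carrying $x$ to $x'$ along a path on which both pairs remain $\epsilon$-links. A cycle is \emph{accessible} if finitely many moves produce it from a sum of links $(z,z)$ with $z\in Z$. Sums of accessible cycles are accessible.

\begin{lemma}\label{cycles}
There is $\delta_1\in(0,\epsilon)$ with the following property. For every $\delta_1$-cycle $c$ there is an $\epsilon$-cycle $b$ such that $b+kc$ is accessible for all $k\ge0$.
\end{lemma}

\begin{proof}
Choose $\delta<\epsilon/2$ such that $d(x,x')<2\delta$ implies $d(gx,gx')<\epsilon/2$ and $d(g^2x,g^2x')<\epsilon/2$.

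\emph{Step 1: every $\delta$-link occurs in an accessible cycle.} Let $R$ be the set of $x$ such that $(x,gx)$ occurs in an accessible cycle. Let $S$ be the set of points whose whole trajectory lies in $R$. Then $Z\subset S$.

Suppose $w\in S$ and $d(x,w)<\delta$. Some accessible cycle contains
\[
(g^{-1}w,w)+(w,gw)+(gw,g^2w).
\]
Move $w$ to $x$ along the shortest arc, and then move $gw$ to $gx$ along the image of that arc. Both moves are allowed by the choice of $\delta$, and they produce $(x,gx)$. Thus $R$ contains the $\delta$-neighbourhood of $S$.

The set $C=\{x:d(x,S)\ge\delta/2\}$ is compact in $M$ and contains no equilibrium. A trajectory that avoids its interior stays in $R$, hence lies in $S$ and misses $C$. By (G), $C$ has empty interior, and so $R=X$. Finally, any $\delta$-link $(x,y)$ arises from $(x,gx)+(gx,g^2x)$ by moving $gx$ to $y$.

\emph{Step 2: a computation with relations.} If all four pairs in (\ref{move}) are $\delta$-links, the move along the shortest arc is allowed. Indeed, that arc stays within $\delta$ of $gw$ and within $2\delta$ of $x$. Let $\mathcal G$ be the abelian group generated by the $\delta$-links, with all such moves as relations.

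Choose $\delta_1<\delta/2$ such that $d(u,v)<2\delta_1$ implies $d(gu,gv)<\delta$. For $d(u,v)<2\delta_1$ define $[u,v]=(u,gu)-(v,gu)\in\mathcal G$. The relations give
\begin{equation}\label{bracket}
[u,v]=(w,v)-(w,u)
\end{equation}
whenever the two pairs on the right are $\delta$-links. Taking $w=g^{-1}u$, we see that $[u,v]+[v,u']=[u,u']$ for any three points in a ball of radius $\delta_1$. On each such ball, $[u,v]$ is therefore the increment of a $\mathcal G$-valued function, unique up to a constant. Since $X$ is simply connected, these functions can be glued. We obtain $\psi:X\to\mathcal G$ with
\[
[u,v]=\psi(v)-\psi(u)\qquad\text{for }d(u,v)<\delta_1 .
\]
For $x'$ close to $x$, the definition and (\ref{bracket}) give
\[
(x,gx)-(x',gx')=[x,x']+[gx',gx].
\]
Hence $(x,gx)+\psi(x)-\psi(gx)$ is locally constant, and so equals its value $(\infty,\infty)$ at infinity. For a $\delta_1$-link it follows that
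\[
(x,y)=(x,gx)+[gx,y]=(\infty,\infty)+\psi(y)-\psi(x).
\]
Summing over the cycle gives $c=|c|(\infty,\infty)$ in $\mathcal G$.

\emph{Step 3.} As a formal sum, $c-|c|(\infty,\infty)=\sum_j(\beta_j-\alpha_j)$, where each $\alpha_j\to\beta_j$ is a move between $\delta$-links. By Step 1 there is an accessible cycle $b$ containing $\sum_j\alpha_j$. Performing these moves turns $b+|c|(\infty,\infty)$ into $b+c$. The cycle $b$ has been restored, so the procedure can be repeated $k$ times.
\end{proof}

\section{Hamiltonian formulation}

Assume now (L) and (G). Let $\Phi$ be a linear map from functions to operators. We say that $\Phi$ has \emph{defect below $\eta$} on a set $\mathcal F$ if, for some self-adjoint $K$,
\[
\sup_{a\in\mathcal F,\ 0\le t\le1}\|e^{itK}\Phi(a)e^{-itK}-\Phi(a_t)\|<\eta .
\]
This property passes to finite direct sums. Fix a finite set $\mathcal F\subset C_c(M)$ and $\eta>0$. Put $\mathcal E=\{a_t:a\in\mathcal F,\ 0\le t\le1\}$. Let $B$ be an open ball centred at the origin that contains the supports of all $a_t$ with $a\in\mathcal F$ and $0\le t\le2$. Its one-point compactification $Y$ is a $2n$-sphere, and $C(Y)=C_0(B)+\mathbb C\subset C(X)$.

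Let $\beta$ be a Bott projection over $Y$, with constant value $\beta_0$ outside $B$. For a sufficiently multiplicative unital completely positive map $\Phi:C(Y)\to M_m(\mathbb C)$, the \emph{index} is
\[
\operatorname{ind}\Phi=\operatorname{rank}1_{(1/2,\infty)}(\Phi(\beta))-\operatorname{rank}\Phi(\beta_0).
\]
It is additive, is constant under continuous deformations, and vanishes on point evaluations.

For a larger concentric ball $B'$, let $\mu$ be the normalized Lebesgue measure on $B'$. It defines a measure of full support on $Y$. A family of unital completely positive maps from $C(Y)$ to matrix algebras is \emph{admissible} if, in the limit,
\[
\|\Phi(a)\Phi(b)-\Phi(ab)\|\to0,\qquad \operatorname{tr}\Phi(a)\to\int a\,d\mu\qquad(a,b\in C(Y)),
\]
where $\operatorname{tr}$ is the normalized trace.

\paragraph{A quantized clock.} Let $s\in\R/\mathbb Z$, and let $\nu=(2\pi i)^{-1}\partial_s$ act on $L^2(\R/\mathbb Z)\otimes\mathbb C^m$. A \emph{symbol} is a continuous matrix function $F(s,r)$, $r\in\R$, that is independent of $r$ on a neighbourhood of each of the rays $r\le0$ and $r\ge1$. With $\ell=\lfloor\sqrt N\rfloor$, define
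\[
\Op_N(F)=\frac1\ell\sum_{j\in\mathbb Z}1_{[j,j+\ell)}(\nu)\,F(s,j/N)\,1_{[j,j+\ell)}(\nu).
\]
This map is unital and completely positive, and it changes $\nu$ by less than $\ell$. Comparing matrix elements gives
\[
\Op_N\big(e^{2\pi ils}h(r)\big)=e^{2\pi ils}h(\nu/N)+o(1)\qquad(N\to\infty)
\]
in norm. Such symbols span a dense set. Hence $\Op_N(F)\Op_N(F')=\Op_N(FF')+o(1)$, uniformly on compact sets of symbols.

For a Hermitian symbol $k$, put $K_N=2\pi\nu+\Op_N(k)$. At fixed $r$, let $G(s,s')$ solve
\[
\partial_{s'}G=iG\,k(s',r),\qquad G(s,s)=1,
\]
and let $G_t$ be the symbol $G(s,s+t)$. The unitary $V_t=e^{itK_N}e^{-2\pi it\nu}$ obeys $\dot V_t=iV_t\Op_N(k(s+t,r))$. The operator $\Op_N(G_t)$ obeys the same equation up to $o(1)$, so $V_t=\Op_N(G_t)+o(1)$. Therefore, uniformly for $0\le t\le1$,
\begin{equation}\label{egorov}
e^{itK_N}\Op_N(F)e^{-itK_N}=\Op_N\big(G_t\,F(s+t,r)\,G_t^*\big)+o(1).
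\end{equation}

The difficulty is to cut off the infinite spectrum of $\nu$ without spoiling (\ref{egorov}). Lemma \ref{cycles} lets us place both ends of this spectrum at equilibria or at infinity.

\begin{lemma}\label{bulk}
For a suitable $B'$ there is an admissible family $\Phi_m:C(Y)\to M_m(\mathbb C)$, defined for all large $m$, with index zero and defect below $\eta$ on $\mathcal E$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ so that $d(x,x')<\epsilon$ implies $|a_t(x)-a_t(x')|\le\eta/4$ for $a\in\mathcal E$ and $|t|\le2$. To an $\epsilon$-link $(x,y)$ attach the path
\[
\gamma(s)=\varphi_{s-1}(\xi(s)),\qquad 0\le s\le1,
\]
where $\xi$ runs at constant speed along the shortest arc from $gx$ to $y$. It joins $x$ to $y$.

\emph{Step 1: the model of an accessible cycle.} Take an accessible cycle with $m$ links. Performing its moves continuously gives $\epsilon$-links $(x_i(\lambda),y_i(\lambda))$, $0\le\lambda\le1$, which start at $x_i=y_i\in Z$. Let $\gamma_i$ be their paths, and put $\Delta_s(a)=\diag a(\gamma_i(s))$. There is a smooth unitary path $U(\lambda)$ with $U(0)=1$ and
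\begin{equation}\label{glue}
U\Delta_1(a)U^*=\Delta_0(a)\qquad(a\in C(X)).
\end{equation}
Indeed, during a move (\ref{move}) we use a constant permutation matrix that sends the term $(w,x)$ to the term $(x,y)$. Between moves we keep the links fixed and change $U$ within the set of solutions of (\ref{glue}). That set is a coset of a product of unitary groups, so it is connected.

Let $\lambda(r)\in[0,1]$ be continuous, with support in $(0,1)$. Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Evaluate $\Delta_s$ and $U$ at $\lambda(r)$, and put
\[
u(s,r)=U(\zeta(s)\lambda(r)),\qquad F_a=u\,\Delta_s(a)\,u^*,\qquad k=i(\partial_su)u^* .
\]
By (\ref{glue}), $F_a$ is periodic in $s$. Thus $a\mapsto F_a$ is a unital $*$-homomorphism into symbols. Where $\lambda(r)=0$ we have $k=0$, and $F_a$ does not depend on $s$. For large $N$, the projection $1_{[0,N]}(\nu)$ therefore commutes with $K_N$ and with all $\Op_N(F_a)$. Let $\Phi(a)$ be the restriction of $\Op_N(F_a)$ to its range.

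This map becomes multiplicative as $N\to\infty$. Replacing $\lambda(r)$ by $\theta\lambda(r)$, $0\le\theta\le1$, deforms it into a sum of point evaluations. Its index is therefore zero. Also
\begin{equation}\label{trace}
\operatorname{tr}\Phi(a)\to\frac1m\sum_i\int_0^1\!\!\int_0^1a(\gamma_i(s))\,ds\,dr .
\end{equation}

We now estimate the defect. For $a\in\mathcal E$ and $s,t\in[0,1]$, the choice of $\epsilon$ gives
\[
\Delta_s(a_t)\approx\Delta_0(a_{s+t}),
\]
where $\approx$ denotes an error of at most $\eta/4$. Within one period, $G(s,s')=u(s)u(s')^*$. Conjugate the symbol on the right of (\ref{egorov}), with $F=F_a$, by $u(s)^*$. If $s+t\le1$, the result is
\[
\Delta_{s+t}(a)\approx\Delta_0(a_{s+t})\approx\Delta_s(a_t).
\]
If $s+t=1+s'$ with $s'>0$, it is
\[
U^*\Delta_{s'}(a)U\approx U^*\Delta_0(a_{s'})U=\Delta_1(a_{s'})\approx\Delta_0(a_{1+s'})\approx\Delta_s(a_t).
\]
So the defect is below $\eta$ for large $N$.

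\emph{Step 2: the choice of the cycle.} Take $\delta_1$ from Lemma \ref{cycles}. Choose a closed spherical cap $O$ about $\infty$, of diameter less than $\delta_1$, with $\varphi_t(O)\cap\overline B=\emptyset$ for $|t|\le1$. Choose $B'$ so large that it contains $\varphi_t(\overline B)$ for $|t|\le1$, and so that $O$ contains both $X\setminus B'$ and $g(X\setminus B')$.

By (L), there is a probability measure on pairs $(x,y)$ with both marginals equal to $\mu$, constructed as follows. Pair each $x\in B'\cap g^{-1}B'$ with $y=gx$. Couple the remaining sets $B'\setminus g^{-1}B'$ and $B'\setminus gB'$, which have equal volume, by a normalized product measure. For pairs of the second kind both $gx$ and $y$ lie in $O$, so their paths miss $B$. The measure is thus supported on a compact set of $\delta_1$-links. For $a\in C_0(B)$, the average of $\int_0^1a(\gamma(s))ds$ with respect to it equals
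\[
\int_0^1\!\!\int_{B'\cap g^{-1}B'}a(\varphi_sx)\,d\mu(x)\,ds=\int a\,d\mu .
\]

Partition $\overline{B'}$ into small cells and collapse each cell to one of its points. This approximates our measure weakly by finitely supported measures on $\delta_1$-links with equal marginals. Equality of the marginals is a linear system with integer coefficients, so the positive weights can be approximated by rational ones that still satisfy it. Clearing denominators gives $\delta_1$-cycles $c$ whose normalized counting measures approximate our measure weakly.

Apply Step 1 to the cycle $b+kc$ of Lemma \ref{cycles}. Take $k$ large, and take $\lambda(r)=1$ on nearly all of $[0,1]$. Then (\ref{trace}) is as close as we wish to $\int a\,d\mu$, for any finite set of $a\in C(Y)$. We obtain an admissible sequence with the required index and defect.

To reach every large matrix size $m$, take as many copies as possible of a member of this sequence whose size is $o(m)$, letting that member advance slowly with $m$. Fill the remaining $o(m)$ dimensions with evaluations at $\infty$.
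\end{proof}

Maps of index zero are not enough, since $Q_\hbar$ has nonzero index. The next lemma lets us change the index.

\begin{lemma}\label{extra}
Let $\Psi_\pm$ be linear maps from $C(Y)$ to matrices. Suppose that $\Psi=\Psi_+\oplus\Psi_-$ has defect below $\eta'$ on $\mathcal E$. Then, for large $N$, the sum of $N+2$ copies of $\Psi_+$ and $N+1$ copies of $\Psi_-$ has defect below $2\eta'$ on $\mathcal F$.
\end{lemma}

\begin{proof}
Let $K_0$ realize the assumed bound, and let $P$ project onto the space of $\Psi_+$. Choose a continuous $\theta(r)\in[0,1]$, equal to $0$ for $r\le1/3$ and to $1$ for $r\ge2/3$. For $0\le s\le1$ put
\[
w=e^{2\pi i\theta(r)sP},\qquad k_0=wK_0w^*-2\pi\theta(r)P .
\]
Within one period the propagator of $k_0$ is $w(s)e^{i(s'-s)K_0}w(s')^*$. Over a time $t\le1$ it is a product of at most two such factors. Each $w$ commutes with all $\Psi(a)$. So for $a\in\mathcal F$ this propagator carries $\Psi(a)$ to $\Psi(a_t)$, with an error whose supremum is less than $2\eta'$.

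The function $k_0$ is periodic in $s$ when $\theta$ is $0$ or $1$. To make it periodic for all $r$, put
\[
k(s,r)=k_0(s,r)+\rho(s)\big(k_0(0,r)-k_0(1,r)\big),
\]
where $\rho$ rises continuously from $0$ to $1$ on $[1-\sigma,1]$ and vanishes elsewhere. This changes the propagator by at most $2\sigma\|K_0\|$. For small $\sigma$ and large $N$, (\ref{egorov}) shows that $K_N$ gives $1\otimes\Psi$ a defect below $2\eta'$ on $\mathcal F$.

Near $\nu=0$ the operator $K_N$ conserves $\nu$. Near $\nu=N$ it conserves $\nu-P$, because $k=e^{2\pi isP}K_0e^{-2\pi isP}-2\pi P$ there. Hence the subspace
\[
\nu\ge0,\qquad \nu-P\le N
\]
reduces both $K_N$ and $1\otimes\Psi$. It contains exactly the stated numbers of copies.
\end{proof}

\section{Canonical quantization}

We use the following consequence of \cite[Theorem 2.10]{Lin}.

\medskip\noindent
\emph{Uniqueness theorem. Let $\Phi,\Phi'$ be admissible families for the same measure $\mu$, with the same matrix sizes and the same indices. Then there are unitaries $V$ such that $\|V\Phi(a)V^*-\Phi'(a)\|\to0$ for every $a\in C(Y)$.}
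\medskip

Lin's theorem applies to any compact metric space. It gives approximate unitary equivalence of two sufficiently multiplicative unital completely positive maps into one matrix algebra under three hypotheses. They must agree on a prescribed finite part of total $K$-theory, have close traces, and give uniformly positive mass to all balls of a prescribed radius. Here $K_0(C(Y))=\mathbb Z[1]\oplus\mathbb Z[\beta]$ and $K_1(C(Y))=0$, so size and index determine the $K$-theory data. The other two hypotheses follow from convergence to a measure of full support.

The convergence is uniform on compact subsets of $C(Y)$. A defect bound therefore passes from one family to the other with a loss $o(1)$.

Let $\varrho$ be the radius of $B'$. Let $\Pi_\hbar$ project onto the oscillator states with at most $\varrho^2/2\hbar$ quanta. Its rank is $d_\hbar\sim(2\pi\hbar)^{-n}\operatorname{vol}B'$. The number of quanta in $|x\rangle$ has the Poisson distribution with mean $|x|^2/2\hbar$. Hence
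\begin{equation}\label{tail}
\|(1-\Pi_\hbar)Q_\hbar(a)\|_1\to0\qquad(a\in C_0(B)),
\end{equation}
exponentially fast. Since $\Tr Q_\hbar(a)=(2\pi\hbar)^{-n}\int a$, the compressions
\[
\Psi_\hbar(a)=\Pi_\hbar Q_\hbar(a)\Pi_\hbar\in M_{d_\hbar}(\mathbb C)
\]
form an admissible family. By (\ref{tail}), their index is the relative index of the projections $1_{(1/2,\infty)}(Q_\hbar(\beta))$ and $\beta_0$, which differ by a compact operator. Norm continuity in $\hbar$ shows that it has a constant value $\iota$ for small $\hbar$.

Let $\overline\Psi_\hbar$ be $\Psi_\hbar$ composed with the reflection of one coordinate. The reflection preserves $\mu$ and has degree $-1$. So $\overline\Psi_\hbar$ is admissible and has index $-\iota$. We now proceed in three steps.

\begin{enumerate}
\item The family $\Psi_\hbar\oplus\overline\Psi_\hbar$ has index zero. Compare it with $\Phi_{2d_\hbar}$ from Lemma \ref{bulk}. By the uniqueness theorem, it has defect below $2\eta$ on $\mathcal E$ for small $\hbar$.
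\item By Lemma \ref{extra}, a sum $\Xi_\hbar$ of $N_\hbar+2$ copies of $\Psi_\hbar$ and $N_\hbar+1$ copies of $\overline\Psi_\hbar$ has defect below $4\eta$ on $\mathcal F$. Whatever the numbers $N_\hbar$ are, this family is admissible and has index $\iota$.
\item Let $\hbar'(\hbar)\to0$ so slowly that $m=d_\hbar-\dim\Xi_{\hbar'}\to\infty$. Then $\Xi_{\hbar'}\oplus\Phi_m$ is admissible and has the same size and index as $\Psi_\hbar$. By the uniqueness theorem, $\Psi_\hbar$ has defect below $5\eta$ on $\mathcal F$ for all small $\hbar$.
\end{enumerate}

Let $K$ realize the last bound. Define $H_\hbar$ to be $\hbar K$ on the range of $\Pi_\hbar$ and the oscillator Hamiltonian on its complement. Add a constant to make it positive. It has discrete spectrum. By (\ref{tail}), $H_\hbar/\hbar$ gives $Q_\hbar$ a defect below $6\eta$ on $\mathcal F$ for all small $\hbar$.

Finally, let $\mathcal F$ exhaust a countable dense subset of $C_c(M)$ and let $\eta\to0$, both sufficiently slowly as $\hbar\to0$. This gives (\ref{corr}) for $0\le t\le1$ and all $a\in C_0(M)$. The convergence is uniform on compact sets of functions, because $Q_\hbar$ is contractive. The group property extends it to $|t|\le T$. The theorem is proved.

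\section{Quantization of general quadratic theory}

Consider the linear equations of \cite{GK} with constant coefficients,
\begin{equation}\label{linear}
\dot x=Ax+j .
\end{equation}

\begin{corollary}
Equations (\ref{linear}) have a unitary quantization if and only if $\Tr A=0$.
\end{corollary}

\begin{proof}
We must check (G) when $\Tr A=0$. Suppose first that $j$ is not in the range of $A$. Then some linear function grows at unit speed, and each trajectory crosses its zero hyperplane exactly once. A coordinate of the crossing point is a first integral without critical points, so Lemma \ref{integral} applies.

Otherwise a translation makes $j=0$. Suppose that $C$ violates (G), and put $W=\bigcup_te^{tA}\operatorname{int}C$. By compactness, $\lambda C\subset W$ for $\lambda$ near $1$. Hence $\lambda W\subset W$ for these $\lambda$, and so for all $\lambda>0$. Every trajectory in $W$ meets the bounded set $C$. Taking $\lambda$ large, we find that $\inf_t|e^{tA}x|=0$ for all $x$ in the open set $W$.

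This is impossible. If $A$ has an eigenvalue off the imaginary axis, it has eigenvalues on both sides of it. Then $|e^{tA}x|\to\infty$ as $t\to\pm\infty$ for a dense set of $x$. If the spectrum is imaginary, write $A=A_s+A_n$ with commuting semisimple and nilpotent parts. For $x\ne0$ take the largest $k$ with $A_n^kx\ne0$. Then $A_n^ke^{tA}x=e^{tA_s}A_n^kx$ stays away from zero.
\end{proof}

For example, $A=\diag(1,1,1,-3)$ has a unitary quantization. No two of its eigenvalues sum to zero, so it preserves no nonzero constant Poisson bracket.

\section{Quantization of dissipative systems}

The damped oscillator and the radiating charge considered in \cite{GK} violate (L), so they have no unitary quantization in their original variables. One additional degree of freedom removes both obstructions for every system.

\begin{corollary}
Let $\dot x=f(t,x)$ be any smooth system on $\R^{2n}$ whose solutions exist for all times. Then the system
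\begin{equation}\label{ext}
\dot x=f(y,x),\qquad \dot y=1,\qquad \dot w=-w\operatorname{div}_xf(y,x)
\end{equation}
has a unitary quantization on $L^2(\R^{n+1})$.
\end{corollary}

\begin{proof}
The system (\ref{ext}) is autonomous, complete and divergence-free. Let $\chi(y,x)$ be the value at time $0$ of the original solution that passes through $x$ at time $y$. Since $\chi(y,\cdot)$ is a diffeomorphism, each component of $\chi$ is a first integral without critical points. Lemma \ref{integral} gives (G).
\end{proof}

Suppose that the initial quantum states have a limiting phase-space probability distribution concentrated on $y=0$. By (\ref{corr}), the limiting distribution of $x$ is then transported by the original equations. The commutators stay canonical, and the Hamiltonian is positive and independent of time.

For an autonomous system, the least number of additional degrees of freedom is thus zero when (L) and (G) hold, and one otherwise. The doubling constructions \cite{Bateman,Koopman} add $n$.

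\section{Quantization of a charge in a monopole distribution}

Let $q\in\R^3$, let $\mathbf B(q)$ be an arbitrary smooth field, and let $V(q)$ be smooth and bounded below. With unit mass and charge, the equations of motion are
\begin{equation}\label{mono}
\dot q=p,\qquad \dot p=-\nabla V+p\times\mathbf B(q).
\end{equation}
We do not assume $\operatorname{div}\mathbf B=0$. The magnetic brackets $\{p_i,p_j\}=\varepsilon_{ijk}B_k$ then need not satisfy the Jacobi identity, which is the origin of nonassociative quantum mechanics \cite{Jackiw,Szabo}.

The energy $p^2/2+V(q)$ is conserved. It bounds the speed, so the flow is complete. It has no local maxima, so Lemma \ref{integral} gives (G). The right-hand side of (\ref{mono}) has zero divergence in $(q,p)$.

\begin{corollary}
Equations (\ref{mono}) have a unitary quantization on $L^2(\R^3)$ for every smooth distribution of magnetic charge.
\end{corollary}

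Here the operator algebra is associative, there are no additional variables, and no condition is imposed on the magnetic charge.

\section{Concluding remarks}

The result is consistent with the obstructions of \cite{Dyson,HS,Jackiw}. Put $h(x)=\langle x|H_\hbar|x\rangle$. Since $\hat q$ and $\hat p$ generate the translations of coherent states,
\[
\frac i\hbar\langle x|[H_\hbar,\hat q]|x\rangle=\partial_ph,\qquad \frac i\hbar\langle x|[H_\hbar,\hat p]|x\rangle=-\partial_qh
\]
whenever these expressions are defined. The instantaneous mean velocity is therefore always a Hamiltonian vector field, and so is any locally uniform limit of it. For a non-Hamiltonian $f$, the limit (\ref{corr}) cannot be differentiated with respect to time. The classical velocity appears only as an average over short time intervals.

Our theorem settles existence and leaves other questions open. The proof gives no rate in (\ref{corr}), and the use of the uniqueness theorem makes $H_\hbar$ non-explicit. We do not claim that $H_\hbar$ is unique, or that it approximates the classical energy when there is one. It would be of interest to know whether the latter can be arranged for (\ref{mono}).

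\end{document}
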